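\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\def\Sym{{\rm Sym}}
\def\Alt{{\rm Alt}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\AGL{{\rm AGL}}
\def\PGAL{{\rm P\Gamma L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Non-orientable surfaces]{On non-orientable surfaces of genus $g$ with at most $4g$ automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu(g)$ be the largest number of automorphisms of a closed non-orientable surface of genus $g$. Conder, Maclachlan, Todorovic Vasiljevic and Wilson found lower bounds for $\nu(g)$ that are attained infinitely often in each residue class modulo $12$, except possibly the class $g\equiv 3$, where their bound is $4g$. We settle this last case. We prove that $\nu(g)=4g$ for an explicit infinite family of genera $g\equiv3\pmod{12}$, and that the number of all such genera up to $x$ has order of magnitude $x/\sqrt{\log\log x}$.
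\end{abstract}

\maketitle

\section{Introduction}

By a \emph{surface} we mean a compact connected Klein surface without boundary, and by an \emph{automorphism} a dianalytic self-homeomorphism. A non-orientable surface has \emph{genus} $g$ if its Euler characteristic is $2-g$. For $g\geq3$, let $\nu(g)$ be the largest order of the automorphism group of a non-orientable surface of genus $g$.

The Hurwitz bound for these surfaces is $\nu(g)\leq 84(g-2)$, see~\cite{Singerman}. Lower bounds also have a long history. Accola~\cite{Accola} and Maclachlan~\cite{Maclachlan} showed that some Riemann surface of genus $g\geq2$ has at least $8(g+1)$ automorphisms, and that this is best possible for infinitely many $g$. In 2003, Conder, Maclachlan, Todorovic Vasiljevic and Wilson obtained a non-orientable counterpart.

\begin{theorem*}[{\cite{CMTW}}]
Let $g\geq3$.
\begin{enumerate}
\item If $g$ is odd then $\nu(g)\geq 4g$, and if $g$ is even then $\nu(g)\geq 8(g-2)$.
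\item After suitable improvements for odd $g\not\equiv3\pmod{12}$, these bounds are attained for infinitely many $g$ in each residue class modulo $12$, with the possible exception of the class of $3$.
\end{enumerate}
\end{theorem*}

The class left open is the one in which the bound is smallest. Thus the question is whether the basic bound $4g$ is attained infinitely often. To our knowledge it has not been answered since. We show that the answer is yes.

\begin{theorem}\label{main}
Let $p$ and $q$ be primes with $p\equiv q\equiv5\pmod{12}$ and $400<p<q<2p$, and let $g=pq+2$. Then $g\equiv 3\pmod{12}$ and $\nu(g)=4g$.
\end{theorem}

There are infinitely many such pairs, by the prime number theorem for arithmetic progressions. One may also ask how often a bound of this kind is attained, as Farb~\cite{Farb} does for Riemann surfaces. We determine this up to a constant factor.

\begin{theorem}\label{count}
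There are positive constants $C_1$ and $C_2$ such that, for all sufficiently large $x$,
$$\frac{C_1x}{\sqrt{\log\log x}}\leq\bigl|\{g\leq x \mid g\equiv3\ (\mathrm{mod}\ 12),\ \nu(g)=4g\}\bigr|\leq\frac{C_2x}{\sqrt{\log\log x}}.$$
\end{theorem}

The extremal genera are therefore much more common than the primes, although they have density zero. The most obvious candidates, those with $g-2$ prime, are never extremal (see Remark~\ref{final}).

Our starting point is a lemma of Morgan, Swartz and Verret~\cite[Lemma~2.1]{MSV}, which builds on~\cite{CLP}. For suitable graphs of order $kp^n$ with $p$ large, they show that the Sylow $p$-subgroup of the automorphism group is normal and that a vertex-stabiliser acts faithfully and coprimely on its Frattini quotient. They then show that the local action does not fit into a linear group of such small dimension. Here the Euler characteristic takes the place of the order of the graph, and the Sylow subgroup becomes normal in a quotient. Normal Sylow subgroups were used for Riemann surfaces of genus $p+1$ in~\cite{BJ}. Our use of the Euler characteristic to restrict the Sylow subgroups follows the classifications of regular maps in~\cite{BNS,CGS,CST,LT}. Regular maps correspond to the signatures $(2,m,n)$ below, whereas we must allow every signature.

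Both theorems are proved in Section~\ref{sec:proof}. The groups of order more than $4g$ are analysed in Sections~\ref{sec:sol} and~\ref{sec:insol}, according as they are soluble or not; the outcomes are Theorems~\ref{theo:sol} and~\ref{theo:insol}. Section~\ref{sec:large} contains the construction behind the upper bound in Theorem~\ref{count}. We use the theorems of Feit--Thompson and Gorenstein--Walter, but not the full Classification of the Finite Simple Groups.

\section{Preliminaries}

We write $[n]_p$ for the largest power of the prime $p$ dividing $n$, and $\tau(n)$ for the number of divisors of $n$. The cyclic group of order $n$ is $\C_n$, and $\C_2^2$ counts as a dihedral group. The constants implied by $\ll$ and $O(\cdot)$ are absolute.

\subsection{Signatures and a key lemma}

We recall some standard facts, for which see~\cite{BEGG,Singerman}. Let $G$ be a group of automorphisms of a non-orientable surface of genus $N+2\geq3$. Then $N=\mu|G|$, where $-\mu$ is the Euler characteristic of the quotient orbifold. We are concerned with $|G|>4(N+2)$, and so we assume that $0<\mu<1/4$.

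The underlying surface of the quotient is not a sphere, by non-orientability. Each cone point contributes at least $1/2$ to $\mu$, and each corner at least $1/4$. Hence the underlying surface is a disc or a projective plane. In both cases
\begin{equation}\label{mu}
\mu=-1+\sum_{i=1}^h\Bigl(1-\frac1{m_i}\Bigr)+\frac12\sum_{j=1}^s\Bigl(1-\frac1{n_j}\Bigr),
\end{equation}
where the $m_i\geq 2$ are the orders of the cone points and the $n_j\geq 2$ are those of the corners.

For the disc we denote the \emph{signature} by $(m_1,\ldots,m_h;n_1,\ldots,n_s)$, dropping the semicolon when $h=0$. The group $G$ is generated by elements $x_i$ of order $m_i$ and involutions $c_0,\ldots,c_s$, called the \emph{reflections}. Here $c_{j-1}c_j$ has order $n_j$, and $c_s=wc_0w^{-1}$ with $w=x_1\cdots x_h$. Non-orientability means that
\begin{equation}\label{nonor}
\text{no homomorphism $G\to\{\pm1\}$ maps all $c_j$ to $-1$ and all $x_i$ to $1$.}
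\end{equation}
Conversely, a finite group with such generators, satisfying~\eqref{nonor} and with $\mu>0$, is a group of automorphisms of a non-orientable surface of genus $\mu|G|+2$. For the projective plane we have $s=0$, and $G$ is generated by the $x_i$ and an element $d$ with $x_1\cdots x_hd^2=1$.

We call the elements $x_i$ and $c_{j-1}c_j$ the \emph{rotations}. The \emph{local groups} are $1$, $\langle x_i\rangle$, $\langle c_j\rangle$ and the \emph{corner groups} $\langle c_{j-1},c_j\rangle$.

Until the end of Section~\ref{sec:insol} we assume the following.

\begin{hypothesis}\label{hyp}
The integer $N$ is squarefree, $N\equiv1\pmod{12}$, $N>2000$, and every prime divisor of $N$ is at least $23$. The group $G$ is a group of automorphisms of a non-orientable surface of genus $N+2$, and $|G|>4(N+2)$.
\end{hypothesis}

The signature $(3;2,2)$ cannot occur, since it gives $|G|=6N$ while $G$ contains $\C_2^2$. Up to cyclic permutation and reversal of the corners, the other solutions of $0<\mu<1/4$ in~\eqref{mu} are as follows.
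\begin{itemize}
\item[(S1)] $(n_1,n_2,n_3)$, where some $n_j\leq5$.
\item[(S2)] $(2,2,2,n)$, $(2;2,n)$ or $(4;n)$, with $n\geq3$ and $\mu=\frac14-\frac1{2n}$.
\item[(S3)] $(3;n)$ with $n\geq4$ and $\mu=\frac16-\frac1{2n}$, or $(m;2)$ with $m\geq5$ and $\mu=\frac14-\frac1m$.
\item[(S4)] $(2,2,3,n)$, $(2,3,2,n)$ or $(2;3,n)$ with $3\leq n\leq5$, or $(m;n)$ with $m\geq5$, $n\geq3$ and $(m-4)(n-2)<8$.
\item[(S5)] Two cone points, of orders $m_1=2$ and $m_2=3$, and no corners, on the disc or the projective plane. Here $\mu=\frac16$.
\end{itemize}
In (S4), every rotation has order at most $11$ and the numerator of $\mu$ is at most $22$.

Let $T$ be a Sylow $2$-subgroup of $G$, let $O$ be the largest normal subgroup of $G$ of odd order, and let $H=G/O$.

\begin{lemma}\label{sylow}
The following hold.
\begin{enumerate}
\item For each prime $p$, some local group $K$ satisfies $[\,|G:K|\,]_p\leq[N]_p$.
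\item The group $T$ is conjugate to a Sylow $2$-subgroup of a local group. For odd $p$, a Sylow $p$-subgroup of $G$ has a cyclic subgroup of index at most $p$, and is cyclic if $p\nmid N$.
\item $|H|$ divides $2NM$, where $M$ is the least common multiple of the orders of the images in $H$ of the rotations.
\item If the signature is $(3;n)$ then $n$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{mu}, $N=\mu|G|$ is an integer linear combination of indices of local groups. This gives (1), and (2) follows because $N$ is odd and squarefree. A local group has order dividing twice the order of some rotation. The order of a rotation divides $|O|$ times the order of its image in $H$. Hence (3) follows from (1). In (4), the corner group $K$ has odd index by (2), and $3N=|G:K|(n-3)$.
\end{proof}

The next lemma is our version of~\cite[Lemma~2.1]{MSV}.

\begin{lemma}\label{key}
Let $p$ be an odd prime dividing $|G|$, and suppose that $G$ is $p$-soluble with cyclic Sylow $p$-subgroups. Then there is a homomorphism $\lambda:G\to\FF_p^\times$ with the following properties.
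\begin{enumerate}
\item If an involution $c$ inverts a non-trivial $p$-element, then $\lambda(c)=-1$.
\item If no local group contains a Sylow $p$-subgroup of $G$, then either
\begin{enumerate}
\item the signature has type {\rm (S5)} and $p\equiv1\pmod3$, or
\item the signature is $(2,2,2,n)$ or $(2;2,n)$ with $n$ even, and $\lambda(c_{j-1})=-\lambda(c_j)$ for all $j$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\overline G=G/O_{p'}(G)$. Since $O_p(\overline G)$ contains its centraliser~\cite[6.3.2]{Gorenstein}, it is the Sylow $p$-subgroup $P$ of $\overline G$. By the Schur--Zassenhaus Theorem, $P$ has a complement. This complement acts faithfully on $P$, and hence on $P/\Phi(P)\cong\C_p$. Therefore $\overline G/\Phi(P)$ is a transitive subgroup of $\AGL(1,p)$. Let $\alpha:G\to\AGL(1,p)$ be the resulting homomorphism and let $\lambda$ be its linear part. An involution that acts non-trivially on $P$ inverts it, and this proves (1).

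Now assume the hypothesis of (2). The image under $\alpha$ of each local group has order coprime to $p$, and so fixes a point of $\FF_p$. An involution in $\AGL(1,p)$ has a unique fixed point and is determined by it. Thus, if $\alpha(c_{j-1})$ and $\alpha(c_j)$ are both non-trivial, then they are equal. We play this against the transitivity of $\alpha(G)$.

Suppose that $h=0$. Two reflections must have distinct non-trivial images, and they cannot be consecutive in the cyclic order. Hence $s=4$, these two reflections are opposite, and the other two have trivial image.

Suppose that $h=1$. If all reflections have trivial image, then $\alpha(G)=\langle\alpha(x_1)\rangle$ fixes a point. If all have non-trivial image, then these images coincide and commute with $\alpha(x_1)$, and again $\alpha(G)$ fixes a point. As $c_s$ is conjugate to $c_0$, it follows that $s=2$ and that exactly one of $c_0$ and $c_1$ has trivial image.

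In both cases $\lambda(c_{j-1}c_j)=-1$ for all $j$, so every $n_j$ is even. The list of signatures now gives (b).

It remains to consider (S5), where $p\neq3$ by Lemma~\ref{sylow}(1). Suppose that $\alpha(x_2)=1$. For the disc, $\alpha(G)$ is generated by the commuting elements $\alpha(x_1)$ and $\alpha(c_0)$. For the projective plane, it is generated by $\alpha(d)$, and $\alpha(d)^4=1$. Either way $\alpha(G)$ is a $2$-group, which is impossible. Thus $\alpha(x_2)$ has order $3$, and $3$ divides $p-1$.
\end{proof}

Suppose that the signature has type (S4) and that $p$ is a prime divisor of $N$. Since $p\geq23$, it divides $|G|=N/\mu$ but not the order of any local group. By Lemma~\ref{sylow}(1), the Sylow $p$-subgroups have order $p$. Lemma~\ref{key}(2) therefore shows that
\begin{equation}\label{S4}
\text{in type (S4), $G$ is not $p$-soluble for any prime $p$ dividing $N$.}
\end{equation}

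\begin{lemma}\label{structure}
Either $H\cong T$, or $H$ is $\PSL(2,u)$ or $\PGL(2,u)$, where $u=3$ or $u$ is a power of a prime $r\geq5$. In the latter case, call an element of $G$ \emph{inner} if its image lies in $\PSL(2,u)$, and let $L$ be the normal subgroup generated by the inner involutions. Then $L\cap O=1$. Moreover $L\cong\C_2^2$ if $u=3$, and $L\cong\PSL(2,u)$ otherwise.
\end{lemma}
\begin{proof}
If $T$ is cyclic then $G$ has a normal $2$-complement. Otherwise $T$ is dihedral. By the Gorenstein--Walter Theorem~\cite{GW}, $H$ is then $T$, or $\Alt(7)$, or a subgroup of $\PGAL(2,u)$, with $u$ odd, that contains $\PSL(2,u)$ or $\PGL(2,u)$ with odd index. By Lemma~\ref{sylow}(2), the elementary abelian sections of $G$ of odd order have rank at most $2$, and the Sylow $3$-subgroups are cyclic. This excludes $\Alt(7)$ and forces $u$ to be a prime or the square of a prime greater than $3$. The first claim follows.

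The involutions of $\PSL(2,u)$ are conjugate and $|O|$ is odd, so the inner involutions form a single class of $G$. Let $V\cong\C_2^2$ be a subgroup consisting of inner elements. Then $V\leq G'O$, and hence $V\leq G'$. A chief factor of $G$ inside $O$ has order $p$ or $p^2$ for some odd prime $p$. The group induced on it by $G'$ is trivial or lies in $\SL(2,p)$, and so has at most one involution. Thus some involution of $V$ centralises this chief factor, and therefore every inner involution does. By coprimality, $L$ centralises $O$.

Now $L\cap O$ is a central subgroup of $L$ of odd order, and it lies in $L'$ because $L$ is generated by involutions. The quotient $L/(L\cap O)$ is $\C_2^2$ or $\PSL(2,u)$ with $u\geq 5$ and $u\neq9$. Its Schur multiplier has order $2$, so $L\cap O=1$.
\end{proof}

\subsection{Soluble groups}\label{sec:sol}

When $G$ is soluble, Lemma~\ref{structure} shows that $H$ is $T$, $\Alt(4)$ or $\Sym(4)$.

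\begin{theorem}\label{theo:sol}
Assume Hypothesis~\ref{hyp}. If $G$ is soluble, then one of the following holds:
\begin{enumerate}
\item every prime divisor of $N$ is congruent to $1$ modulo $3$;
\item $N$ has a divisor $e>1$ such that $N/e\equiv-1$ or $-2\pmod e$;
\item the signature has type {\rm (S1)}, and $N$ has a prime divisor $t\equiv3\pmod4$ such that $t^2$ divides $|G|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Type (S4) is excluded by~\eqref{S4}. In type (S5) we have $|G|=6N$, and Lemma~\ref{key}(2), applied to each prime divisor of $N$, gives (1). We treat the other types in turn.

\smallskip
\noindent\emph{Type} (S3). The corner has even order $n$, by Lemma~\ref{sylow}(4). Thus $T$ is not cyclic, and it is conjugate to a Sylow $2$-subgroup of the corner group. The rotation $c_0c_1$ is a commutator, and its image in $H$ has order divisible by $|T|/2$. Neither a dihedral $2$-group nor $\Sym(4)$ has such a commutator, so $H=\Alt(4)$. Now $c_0,c_1\in L\cong\C_2^2$, whence $n=2$ and $G=L\langle x_1\rangle$. The image of $x_1$ in $H$ has order $3$, so the order $m$ of $x_1$ is an odd multiple of $3$. Therefore $|G|=4m$ and $N=m-4\equiv2\pmod3$, a contradiction.

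\smallskip
\noindent\emph{Type} (S2). Let $v=|G|/(2n)$ and let $e$ be the odd part of $v$. Then
$$N=v(n/2-1)\qquad\text{and}\qquad|G|=4N+4v.$$
By Lemma~\ref{sylow}(1), $e$ divides $N$. Moreover $v=2e$ if $n$ is odd, and $v=e$ if $n$ is even. Since $|G|>4N+8$, we have $e>1$. If $e$ divides $n$, then $N/e$, which is $n-2$ or $n/2-1$, satisfies (2).

Suppose instead that some prime divisor $p$ of the squarefree number $e$ does not divide $n$. The Sylow $p$-subgroups then have order $p$, and Lemma~\ref{key}(2)(b) applies. In particular $n$ is even, and $4$ divides $n$ because $N$ is odd. Thus $T$ is dihedral of order $2[n]_2\geq8$. If $H=\Sym(4)$, then the image of every rotation has order $2$ or $4$, and Lemma~\ref{sylow}(3) gives $3\mid N$. Hence $H\cong T$.

The two reflections at the corner of order $n$ generate $H$, so their images are non-central. One of them lies in the kernel of $\lambda$. It, or a conjugate of it, is a reflection $c$ at a corner of order $2$. The other reflection $c'$ at that corner commutes with $c$ and satisfies $\lambda(c')=-1$. As $G$ is generated by involutions, $\lambda$ takes values in $\{\pm1\}$ and factors through $H$. But the centraliser in $H$ of the image of $c$ is generated by that image and the centre of $H$, and both lie in the kernel of $\lambda$. This is a contradiction.

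\smallskip
\noindent\emph{Type} (S1). Call the three reflections $a$, $b$ and $c$.

Suppose first that $H$ is not a $2$-group. It is generated by involutions, so it is $\Sym(4)$. By~\eqref{nonor} we may assume that $c\in L$. Then $G/L$ is generated by the images of $a$ and $b$, and it maps onto $\Sym(3)$. Hence the image of $ab$ in $H$ is a $3$-cycle. It follows that the order $n$ of $ab$ is an odd multiple of $3$ and that $|G|=8n$. The orders $n'$ and $n''$ of $ac$ and $bc$ divide $4$, since the squares of these elements lie in $L$. Thus
$$N=n(4-4/n'-4/n'')-4\equiv2\pmod3,$$
a contradiction.

Therefore $H\cong T$. By~\eqref{nonor}, $H$ is not cyclic, and so it is dihedral, of order $2^{i+1}$ say. If $i=1$, then~\eqref{nonor} shows that $a$, $b$ and $c$ have distinct images in $H$. If $i\geq2$, it shows that one of them, say $c$, maps to the central involution; the other two then generate $H$. In both cases $ab$, $ac$ and $bc$ have orders $2^ij$, $2k$ and $2l$ with $j$, $k$ and $l$ odd. Consequently
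\begin{equation}\label{tri}
N=\frac{|O|}{jkl}\,\bigl(2^ijkl-kl-2^{i-1}j(k+l)\bigr).
\end{equation}

Assume for a contradiction that the Sylow $p$-subgroups are cyclic for every prime $p\equiv3\pmod4$. Let $p$ be such a prime dividing $|G|$, and let $\lambda$ be as in Lemma~\ref{key}. By part (2) of that lemma, $[\,|O|\,]_p$ is the largest of $[j]_p$, $[k]_p$ and $[l]_p$. If $p$ divided two of $j$, $k$ and $l$, then part (1) would give $\lambda(a)=\lambda(b)=\lambda(c)=-1$, contrary to~\eqref{nonor}. So $[\,|O|\,]_p=[jkl]_p$. Moreover, $\lambda$ factors through $H$. If $i\geq2$, this gives $\lambda(c)=1$, and hence $p\nmid kl$.

Thus the numerator and denominator of $|O|/(jkl)$ are products of primes congruent to $1$ modulo $4$. If $i\geq2$, then so is $kl$, and the second factor in~\eqref{tri} is congruent to $-kl\equiv-1\pmod 4$. If $i=1$, that factor is $2jkl-(jk+kl+lj)\equiv2-3\equiv-1\pmod4$. In both cases $N\equiv3\pmod4$, a contradiction.

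Hence, for some prime $t\equiv3\pmod4$, the Sylow $t$-subgroups are not cyclic. By Lemma~\ref{sylow}(2), $t$ divides $N$, and (3) holds.
\end{proof}

\subsection{Insoluble groups}\label{sec:insol}

When $G$ is insoluble, $H$ is $\PSL(2,u)$ or $\PGL(2,u)$, where $u$ is a power of a prime $r\geq5$. Recall that the order of an element of $H$ divides $r$, $u-1$ or $u+1$.

\begin{theorem}\label{theo:insol}
For each prime power $u\geq5$ there is a set $\mathcal A_u$ of $O(u^{1/2})$ residue classes, with moduli $A$ satisfying $u^2\ll A\ll u^4$, that has the following property. If Hypothesis~\ref{hyp} holds and $H$ is $\PSL(2,u)$ or $\PGL(2,u)$, then
\begin{enumerate}
\item $N$ lies in a member of $\mathcal A_u$;
\item $N$ is not coprime to $|H|$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first describe the case where the signature has type (S1) and $O\neq1$. Call the reflections $a$, $b$ and $c$. By~\eqref{nonor} we may assume that $c\in L$, so $G/L$ is generated by the images of $a$ and $b$. Since $O$ embeds in $G/L$, neither $a$ nor $b$ is inner. Thus $H=\PGL(2,u)$, and $ab$ has order $|O|$ modulo $L$. The elements $ac$ and $bc$ are not inner and their squares lie in $L$. Their orders $n'$ and $n''$ are therefore even, and equal to the orders of their images in $H$. If $n_0$ is the order of the image of $ab$ in $H$, then $ab$ has order $\mathrm{lcm}(|O|,n_0)$, because $L\cap O=1$.

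(1) In the case just described, put $\delta=\gcd(|O|,n_0)$ and $|O|=\delta w$. Then $ab$ has order $n_0w$, and
$$N=Aw-\frac{\delta|H|}{2n_0},\qquad\text{where}\quad A=\frac{\delta|H|}{2}\Bigl(1-\frac1{n'}-\frac1{n''}\Bigr).$$
Since $H$ has subgroups of orders $2n'$ and $2n''$, the number $A$ is an integer. As $\mu>0$, the numbers $n'$ and $n''$ are not both $2$, and so $|H|/8\leq A\leq(u+1)|H|$. Both $A$ and the class of $N$ modulo $A$ are determined by $|H|$, $\delta$, $n_0$, $n'$ and $n''$.

If the signature has type (S1) and $O=1$, then $N$ is determined by $|H|$ and the three corner orders. We take its class modulo $|H|$.

In the other types, at most one rotation has order greater than $11$. By Lemma~\ref{sylow}(3), $N$ is then divisible by a divisor $A$ of $|H|$ with $A\gg|H|/(u+1)\gg u^2$. We take the class of $0$ modulo $A$.

In each case the class is determined by at most five divisors of $u^3-u$. Since $\tau(u^3-u)^5\ll u^{1/2}$, this proves (1).

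(2) Suppose that $N$ is coprime to $|H|$. Then $|H|$ divides $2M$, with $M$ as in Lemma~\ref{sylow}(3). Let $r'$ be an odd prime dividing whichever of $u\pm1$ is congruent to $2$ modulo $4$. The image of some rotation has order $r$, and so this rotation has odd order. The image of a different rotation has order divisible by $r'$, and this order is not divisible by $4$.

These two rotations cannot exist in types (S2), (S3) or (S5); for the signature $(3;n)$ we use that $n$ is even. Every prime divisor $p$ of $N$ is coprime to $|H|$, so $G$ is $p$-soluble, and~\eqref{S4} excludes (S4). The signature therefore has type (S1).

If $O=1$, then one rotation has order at most $5$ and the other two have order at most $u+1$. Thus $u(u^2-1)/2\leq|H|\leq10(u+1)^2$, which gives $u\leq19$. But then $N<|H|/4\leq1710$, a contradiction.

If $O\neq1$, then we are in the case described at the start, and $n_0=r$. As $8$ divides $|H|$, one of $n'$ and $n''$ is divisible by $4$. The other is divisible by $2r'$. If $r$ divided $|O|$, then $O\times L$ would contain $\C_r^2$, and $r$ would divide $N$ by Lemma~\ref{sylow}(2). Hence $ab$ has order $r|O|\geq15$. Therefore
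$$\mu\geq\frac12\Bigl(1-\frac14-\frac16-\frac1{15}\Bigr)=\frac{31}{120}>\frac14,$$
a contradiction.
\end{proof}

\subsection{Surfaces with more than $4g$ automorphisms}\label{sec:large}

We now drop Hypothesis~\ref{hyp}. The groups in the next proposition are extensions of abelian groups by dihedral groups, of a kind familiar from the study of regular maps (compare~\cite{CGS,LT}).

\begin{proposition}\label{construction}
Let $N\equiv1\pmod{12}$ be a positive integer and let $t\equiv3\pmod4$ be a prime divisor of $N$. If $N/t+1$ has a divisor in every reduced residue class modulo $6t^2$, then $\nu(N+2)>4(N+2)$.
\end{proposition}
\begin{proof}
Note that $t\geq7$ and that $n=N/t+1$ is divisible by $4$. Choose a divisor $d$ of $n$, coprime to $6t$, such that $U=2[n]_3d$ satisfies $U\equiv t-1\pmod{t^2}$ and $n/U\equiv2\pmod3$. This is possible because these conditions prescribe a reduced class for $d$ modulo $6t^2$. Both $U$ and $n/U$ are even. Hence $l=(U+1)/t$ is odd and coprime to $t$, and $j=n/U+1\equiv3\pmod6$. We have
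$$N=t\bigl((tl-1)(j-1)-1\bigr)=t(tlj-tl-j).$$

Let $D$ be the dihedral group of order $4j$, generated by involutions $a$ and $b$, and let $z=(ab)^j$ be its central involution. Let $D$ act on $\FF_t^2$ through the reflection representation of its dihedral quotient of order $12$; this action is irreducible. Let $D$ act on $\ZZ/l\ZZ$ with $a$ acting as $1$ and $b$ as $-1$. Then $z$ acts as $-1$ on $W=\FF_t^2\oplus\ZZ/l\ZZ$.

Choose $v\in\FF_t^2\setminus\{0\}$ fixed by $a$, and put $w=(v,1)\in W$. In $G=W\rtimes D$, the element $c=wz$ is an involution commuting with $a$. The element $(bc)^2=(bv-v,-2)\in W$ has order $tl$, so $bc$ has order $2tl$. Since $w$ generates $W$ as a $D$-module, $G=\langle a,b,c\rangle$. A homomorphism $G\to\{\pm1\}$ that maps $a$ and $b$ to $-1$ is trivial on $W$ and on $z$, and hence on $c$. Thus~\eqref{nonor} holds.

It follows that $G$ acts with signature $(2,2j,2tl)$ on a non-orientable surface of Euler characteristic
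$$-4jt^2l\Bigl(\frac14-\frac1{4j}-\frac1{4tl}\Bigr)=-N.$$
Finally, $|G|=4N+4t^2l+4jt>4(N+2)$.
\end{proof}

Erd\H{o}s~\cite{Erdos} proved that almost all integers have divisors in every reduced class to a small modulus. We need an error term, which the usual character sum argument provides.

\begin{lemma}\label{divisors}
Let $t\geq7$ be a prime and let $X\geq2$. The number of positive integers $n\leq X$ that have no divisor in some reduced class modulo $6t^2$ is $O(t^5X/\sqrt{\log X})$.
\end{lemma}
\begin{proof}
Let $m=6t^2$ and let $\psi_0$ be the principal character modulo $m$. For a character $\psi\neq\psi_0$ modulo $m$, put
$$f_\psi(n)=\Bigl|\sum_{d\mid n}\psi(d)\Bigr|^2\Big/\Bigl(\sum_{d\mid n}\psi_0(d)\Bigr)^2.$$
If the divisors of $n$ miss a reduced class, then orthogonality gives $\sum_\psi f_\psi(n)^{1/2}\geq1$, and so $\sum_\psi f_\psi(n)\geq1/m$.

The function $f_\psi$ is multiplicative with values in $[0,1]$, and $f_\psi(p)=(1+\mathrm{Re}\,\psi(p))/2$ for primes $p\nmid m$. The standard upper bound for such functions~\cite[Theorem~01]{HT} gives
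\begin{align*}
\sum_{n\leq X}f_\psi(n)&\ll\frac X{\log X}\exp\Bigl(\sum_{p\leq X}\frac{f_\psi(p)}p\Bigr)\\
&\ll X\Bigl(\frac{|L(1+1/\log X,\psi)|}{\log X}\Bigr)^{1/2}\ll X\Bigl(\frac{\log m}{\log X}\Bigr)^{1/2}.
\end{align*}
Summing over the fewer than $m$ characters completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{count}}\label{sec:proof}

Throughout this section $N=g-2\equiv1\pmod{12}$. Since $\nu(g)\geq4g$ by~\cite{CMTW}, we need only decide whether a group of order more than $4g$ exists.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that such a group $G$ exists for $N=pq$. Then Hypothesis~\ref{hyp} holds.

Since $p\equiv q\equiv5\pmod{12}$, conclusions (1) and (3) of Theorem~\ref{theo:sol} fail. Conclusion (2) is impossible for $e=pq$. For $e=q$ it requires $p\in\{q-1,q-2\}$, and for $e=p$ it requires $q\in\{2p-1,2p-2\}$. Both are impossible modulo $12$. Hence $G$ is insoluble.

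By Theorem~\ref{theo:insol}(2), $p$ or $q$ divides $u^3-u$, and so $u\geq p-1$. The Hurwitz bound now gives
$$p(p-1)(p-2)/2\leq|H|\leq84pq<168p^2,$$
which is false for $p>400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
We begin with the upper bound. Let $w=(\log x)^{1/20}$. By the sieve, the number of $N\leq x$ having no prime divisor $t\leq w$ with $t\equiv3\pmod4$ is $O(x/\sqrt{\log w})=O(x/\sqrt{\log\log x})$. By Proposition~\ref{construction} and Lemma~\ref{divisors}, the number of $N\leq x$ that do have such a divisor and satisfy $\nu(N+2)=4(N+2)$ is
$$\ll\sum_{t\leq w}\frac{t^4x}{\sqrt{\log x}}\ll\frac x{(\log x)^{1/4}}.$$
The upper bound follows.

For the lower bound, let $y\geq2000$ be a constant to be chosen later, and let $z=(\log x)^4$. Let $\mathcal P$ be the set of primes $p\geq5$ such that either $p\leq y$, or $p\leq z$ and $p\equiv3\pmod4$. Put $\Pi=\prod_{p\in\mathcal P}(1-1/p)$. By Mertens' theorem for progressions, $\Pi\geq c(y)/\sqrt{\log\log x}$ for some $c(y)>0$.

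Let $\mathcal N$ be the set of integers $N\equiv1\pmod{12}$ with $1<N\leq x$ and with no prime divisor in $\mathcal P$. Every prime divisor of a member of $\mathcal N$ exceeds $y$. The fundamental lemma of the sieve~\cite[Theorem~2.5]{HR} gives the following estimates for large $x$:
\begin{itemize}
\item $|\mathcal N|\geq x\Pi/13$;
\item a residue class of modulus $A\leq(\log x)^5$ contains at most $2x\Pi/\varphi(A)$ members of $\mathcal N$.
\end{itemize}
For larger moduli we use the trivial bound $x/A+1$.

Suppose that $N\in\mathcal N$ and $\nu(N+2)>4(N+2)$. Then $N$ is not squarefree, or else Hypothesis~\ref{hyp} holds for some $G$ and Theorem~\ref{theo:sol} or Theorem~\ref{theo:insol} applies. We count the integers $N$ in each case.

\begin{enumerate}
\item Suppose that $N$ is not squarefree, or that Theorem~\ref{theo:sol}(2) holds. Then $N\equiv0$, $-e$ or $-2e\pmod{e^2}$ for some $e$ with $y<e\leq\sqrt x+2$. The number of such $N$ is
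$$\ll\sum_{y<e\leq\log x}\frac{x\Pi}{\varphi(e^2)}+\sum_{\log x<e\leq\sqrt x+2}\Bigl(\frac x{e^2}+1\Bigr)\ll\frac{x\Pi}{y^{1/2}}+\frac x{\log x}.$$

\item The number of $N\leq x$ satisfying Theorem~\ref{theo:sol}(1) is $O(x/\sqrt{\log x})$, by the sieve.

\item Suppose that Theorem~\ref{theo:sol}(3) holds. Then $t>z$, and $|G|=t^2n$ with $n\leq84x/t^2$. The integer $N$ is determined by $|G|$ and the three corner orders. One of these orders is at most $5$, and the other two divide $|G|$. As $\tau(t^2n)\leq3\tau(n)$, the number of such $N$ is
$$\ll\sum_{t>z}\ \sum_{n\leq84x/t^2}\tau(n)^2\ll\frac{x(\log x)^3}z=\frac x{\log x}.$$

\item Suppose that $G$ is insoluble. By Theorem~\ref{theo:insol}(2), we have $u+1>y$, and the Hurwitz bound gives $u\ll x^{1/3}$. The moduli in $\mathcal A_u$ satisfy $\varphi(A)\gg u^{7/4}$. By Theorem~\ref{theo:insol}(1), the number of such $N$ is
$$\ll\sum_{y-1<u\leq\log x}\frac{x\Pi}{u^{5/4}}+\sum_{\log x<u\ll x^{1/3}}u^{1/2}\Bigl(\frac x{u^2}+1\Bigr)\ll\frac{x\Pi}{y^{1/4}}+\frac x{\sqrt{\log x}}.$$
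\end{enumerate}

The total is $O(x\Pi y^{-1/4}+x/\sqrt{\log x})$, with an implied constant independent of $y$. Fix $y$ so large that the first term contributes at most $x\Pi/52$. For large $x$, the second also contributes at most $x\Pi/52$. Then at least $x\Pi/26$ members $N$ of $\mathcal N$ satisfy $\nu(N+2)=4(N+2)$, as required.
\end{proof}

\begin{remark}\label{final}
Each conclusion of Theorem~\ref{theo:sol} reflects a genuine family of large groups. For (3), this is Proposition~\ref{construction}.

For (1), let $p\equiv1\pmod{6}$ be a prime. The subgroup $\C_p\rtimes\C_6$ of $\AGL(1,p)$ is generated by elements $x_1$ and $x_2$ of orders $2$ and $3$. Taking $c_0=(x_1x_2)^3$ gives an action of type (S5), so $\nu(p+2)\geq6p$.

For (2), let $n\geq3$ be odd and let $e$ divide $n$. Let $\langle a,a'\rangle$ and $\langle b,b'\rangle$ be dihedral groups of orders $2n$ and $2e$, generated by involutions. In their direct product, the reflections $ab$, $a'b'$, $a'$, $b$ give an action with signature $(2,2,2,n)$ and $N=e(n-2)$. The group has order $4N+8e$. For $e=1$ this recovers the bound $\nu(g)\geq4g$ for odd $g$.

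We have not tried to optimise the number $400$ in Theorem~\ref{main} or the constants in Theorem~\ref{count}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Accola} R.~D.~M. Accola, On the number of automorphisms of a closed Riemann surface, \textit{Trans. Amer. Math. Soc.} \textbf{131} (1968), 398--408.

\bibitem{BJ} M. Belolipetsky and G.~A. Jones, Automorphism groups of Riemann surfaces of genus $p+1$, where $p$ is prime, \textit{Glasgow Math. J.} \textbf{47} (2005), 379--393.

\bibitem{BNS} A. Breda d'Azevedo, R. Nedela and J. \v{S}ir\'a\v{n}, Classification of regular maps of negative prime Euler characteristic, \textit{Trans. Amer. Math. Soc.} \textbf{357} (2005), 4175--4190.

\bibitem{BEGG} E. Bujalance, J.~J. Etayo, J.~M. Gamboa and G. Gromadzki, \textit{Automorphism Groups of Compact Bordered Klein Surfaces}, Lecture Notes in Math. 1439, Springer, 1990.

\bibitem{CGS} M. Conder, N. Gill and J. \v{S}ir\'a\v{n}, Non-orientable regular maps with negative prime-power Euler characteristic, arXiv:2507.03667.

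\bibitem{CLP} M. Conder, C.~H. Li and P. Poto\v{c}nik, On the orders of arc-transitive graphs, \textit{J. Algebra} \textbf{421} (2015), 167--186.

\bibitem{CMTW} M. Conder, C. Maclachlan, S. Todorovic Vasiljevic and S. Wilson, Bounds for the number of automorphisms of a compact non-orientable surface, \textit{J. London Math. Soc.} (2) \textbf{68} (2003), 65--82.

\bibitem{CST} M. Conder, J. \v{S}ir\'a\v{n} and T.~W. Tucker, The genera, reflexibility and simplicity of regular maps, \textit{J. Eur. Math. Soc.} \textbf{12} (2010), 343--364.

\bibitem{Erdos} P. Erd\H{o}s, On the distribution of divisors of integers in the residue classes (mod $d$), \textit{Bull. Soc. Math. Gr\`ece} \textbf{6} (1965), 27--36.

\bibitem{Farb} B. Farb, Some problems on mapping class groups and moduli space, arXiv:math/0606432.

\bibitem{Gorenstein} D. Gorenstein, \textit{Finite Groups}, 2nd ed., Chelsea, 1980.

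\bibitem{GW} D. Gorenstein and J.~H. Walter, The characterization of finite groups with dihedral Sylow $2$-subgroups I, II, III, \textit{J. Algebra} \textbf{2} (1965), 85--151, 218--270, 354--393.

\bibitem{HR} H. Halberstam and H.-E. Richert, \textit{Sieve Methods}, Academic Press, 1974.

\bibitem{HT} R.~R. Hall and G. Tenenbaum, \textit{Divisors}, Cambridge Tracts in Math. 90, Cambridge University Press, 1988.

\bibitem{LT} X. Li and Y. Tian, A classification of regular maps with Euler characteristic $-pq$, arXiv:2601.14635.

\bibitem{Maclachlan} C. Maclachlan, A bound for the number of automorphisms of a compact Riemann surface, \textit{J. London Math. Soc.} \textbf{44} (1969), 265--272.

\bibitem{MSV} L. Morgan, E. Swartz and G. Verret, On $2$-arc-transitive graphs of order $kp^n$, arXiv:1412.7669.

\bibitem{Singerman} D. Singerman, Automorphisms of compact non-orientable Riemann surfaces, \textit{Glasgow Math. J.} \textbf{12} (1971), 50--59.

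\end{thebibliography}

\end{document}
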